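# Zero forcing in cobipartite graphs by two substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deaett and Young proved that a saturated cobipartite graph $G$ with $m\times n$ pattern $Y$ satisfies $Z(G)=m+n-\operatorname{tri}(Y)$. We prove this directly from the definitions, with no case analysis: resetting two entries in the list of forces turns it into a triangle of $Y$. The same lists give short proofs of the unsaturated formula and of $Z_+(G)=Z(G)$. We also determine the minimum rank in the unsaturated case, answering a question of Deaett and Young.

## 1. Introduction

Throughout, $G$ is a finite simple graph whose vertex set $V$ is partitioned into two nonempty cliques $A$ and $B$, with $|A|=m$ and $|B|=n$. We write $N[x]$ for the set consisting of $x$ and its neighbours.

The *pattern* $Y$ has rows indexed by $A$ and columns indexed by $B$. Its $(a,b)$ entry is $*$ if $ab$ is an edge, and $0$ otherwise. The graph is *saturated* if every vertex has a neighbour in the other clique.

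A *triangle* of $Y$ is a square submatrix whose rows and columns can be ordered, independently, so that it is lower triangular with only $*$ on the diagonal. The largest size of a triangle is $\operatorname{tri}(Y)$. Reversing both orders shows that $\operatorname{tri}(Y^T)=\operatorname{tri}(Y)$, so $A$ and $B$ play symmetric roles.

In *zero forcing* [1], some vertices are initially filled. A filled vertex $u$ with exactly one unfilled neighbour $v$ may fill it, which is written $u\to v$. The least size of an initial set from which all of $V$ can be filled is $Z(G)$.

**Theorem 1** (Deaett and Young [9, Theorem 5.8]). *If $G$ is saturated, then*
$$Z(G)=m+n-\operatorname{tri}(Y).$$

### Previous proofs

Deaett and Young derive Theorem 1 from eight auxiliary results, which involve loop graphs, persistent and immutable triangles, and reversals of forcing sets. Their key lemma normalizes an optimal forcing set. It distinguishes cases by the side of the first forcing vertex, the side of the first forced vertex, and whether a vertex of the second clique ever forces. They also report that the theorem can be assembled from Theorems 20, 44 and 45 of Lin's thesis [10]. We rely on their account of that route.

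The shortest previous route that we know is due to Roy and Hariharasubramanian [11, §3.2]. For connected cobipartite graphs, saturated or not, they express the Grundy and Z-Grundy domination numbers through the Grundy covering number of a hypergraph. They cut a dominating sequence at its first change of side, bound the prefix, and treat the remaining selection separately. The two sides are compared using the covering–transversal duality of [6]. Theorem 1 follows after applying the duality between Z-Grundy domination and zero forcing [5] and identifying the covering number with $\operatorname{tri}(Y)$.

### What is new

1. **A simpler proof of Theorem 1 (Section 2).** It quotes no results and uses no loop graphs, hypergraphs or domination parameters. It does not locate a change of side or split the sequence. Every nonempty list of forces undergoes the same two substitutions, whose validity is immediate.
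2. **Short proofs of the companion results (Section 3).** These are the unsaturated formula and the equality $Z_+=Z$.
3. **An answer to [9, Question 6.16] (Section 4).** We have not found this result elsewhere.

Some ingredients are familiar. Describing forces by neighbourhood conditions underlies [5]. Exchanging the last forcing or dominating vertex occurs in [7, 9, 11], and exchanging the first forced vertex occurs in [9]. The simplification comes from recording both ends of each force. The required non-adjacencies then determine the side of every entry except two, and those two entries occur in no required non-adjacency.

## 2. Proof of Theorem 1

Call a list of pairs of vertices $(u_1,v_1),\dots,(u_k,v_k)$ a *ladder* of length $k$ if

- **(L1)** $u_iv_i$ is an edge for every $i$;
- **(L2)** $v_j\notin N[u_i]$ whenever $i<j$.

These conditions imply that the $u_i$ are distinct and that the $v_i$ are distinct. Call the ladder *crossing* if every $u_i$ is in $A$ and every $v_i$ is in $B$. A crossing ladder is just a triangle of $Y$ with its rows and columns listed in order. So the longest crossing ladder has length $\operatorname{tri}(Y)$.

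When the unfilled set is $\{v_i,\dots,v_k\}$, the force $u_i\to v_i$ is legal exactly when $u_iv_i$ is an edge and $N[u_i]$ contains none of $v_{i+1},\dots,v_k$. Thus the ladders are exactly the lists of forces that fill $G$, starting from $V\setminus\{v_1,\dots,v_k\}$. So the longest ladder has length $m+n-Z(G)$.

It remains to turn any nonempty ladder into a crossing ladder of the same length. Name the cliques so that $u_1\in A$.

1. Since $u_1$ lies in the clique $A$, (L2) gives $v_2,\dots,v_k\in B$. **Reset $v_1$ to a neighbour of $u_1$ in $B$.**
2. Since $v_k$ now lies in the clique $B$, (L2) gives $u_1,\dots,u_{k-1}\in A$. **Reset $u_k$ to a neighbour of $v_k$ in $A$.**

Both neighbours exist by saturation. The substitutions preserve (L1) by construction. They preserve (L2) because it does not mention the entries $v_1$ and $u_k$. The resulting ladder is crossing. ∎

For $k=4$, the proof can be seen in the array
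$$
\begin{array}{c|cccc}
 & v_1&v_2&v_3&v_4\\ \hline
u_1&*&0&0&0\\
u_2&?&*&0&0\\
u_3&?&?&*&0\\
u_4&?&?&?&*
\end{array}
$$
where $0$ means "distinct and non-adjacent" and $?$ is unconstrained. Each $0$ joins opposite cliques, so the first row and last column determine the sides. The first column and last row contain no required $0$, so they can be replaced.

## 3. The unsaturated case and positive semidefinite forcing

We now drop the saturation assumption. The first two paragraphs of Section 2 did not use it.

Call a vertex *unsaturated* if it has no neighbour in the other clique. Put $\varepsilon_A=1$ if $|A|\ge2$ and $A$ contains an unsaturated vertex, and put $\varepsilon_A=0$ otherwise. Define $\varepsilon_B$ in the same way.

When $\varepsilon_A=1$, fix distinct $a,a'\in A$ with $a$ unsaturated. When $\varepsilon_B=1$, fix distinct $b,b'\in B$ with $b$ unsaturated.

**Theorem 2.** $Z(G)=m+n-\operatorname{tri}(Y)-\varepsilon_A-\varepsilon_B$.

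This is [9, Propositions 6.12 and 6.13] together with Theorem 1; see also [11]. The size conditions in our definitions of $\varepsilon_A$ and $\varepsilon_B$ matter only when $G$ has an isolated vertex, a case that must be excluded from those two propositions.

*Proof.* Take a crossing ladder of length $\operatorname{tri}(Y)$. Prepend $(a,a')$ if $\varepsilon_A=1$, and append $(b',b)$ if $\varepsilon_B=1$. Since $N[a]=A$ and $N[b]=B$, the result is a ladder. Its length is $\operatorname{tri}(Y)+\varepsilon_A+\varepsilon_B$.

Conversely, run the two steps of Section 2 on any nonempty ladder, with the following change.

- If $u_1$ has no neighbour in $B$, delete the first pair instead of resetting $v_1$. In this event $u_1$ and $v_1$ are distinct vertices of $A$, so $\varepsilon_A=1$. Stop if the list is now empty.
- If $v_k$ has no neighbour in $A$, delete the last pair instead of resetting $u_k$. In this event $\varepsilon_B=1$, for the same reason.

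What remains is a crossing ladder, and at most $\varepsilon_A+\varepsilon_B$ pairs were deleted. ∎

In *positive semidefinite forcing* [2], a filled vertex $u$ may fill $v$ if $v$ is its only neighbour in some component of the subgraph induced by the unfilled vertices. The corresponding minimum is $Z_+(G)$. Every ordinary force is allowed, so $Z_+(G)\le Z(G)$.

**Theorem 3** ([9, Theorem 5.15]). $Z_+(G)=Z(G)$.

Davila, Schuerger and Small [8] proved this for all claw-free graphs, which include cobipartite graphs. The proofs in [8] and [9] improve a forcing set by an iterative or extremal argument. Here a single reversal suffices. The idea of reversing forces comes from [2].

*Proof.* Let $W$ be the complement of a minimum positive semidefinite forcing set, and fix a list of forces that fills $W$. It suffices to find a ladder of length $|W|$. We may assume $W\neq\emptyset$.

Suppose $G[W]$ is connected. Then the first force is ordinary, and after it the clique containing the forcing vertex is completely filled. From then on the unfilled vertices lie in one clique, so all later forces are ordinary too. The list is therefore a ladder.

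Otherwise there are no edges between $W\cap A$ and $W\cap B$. List the forces into $W\cap A$ in order as $x_1\to y_1,\dots,x_p\to y_p$. List those into $W\cap B$ as $u_1\to v_1,\dots,u_q\to v_q$. Each list is a ladder, because the unfilled vertices of a clique always lie in one component. Now consider
$$(y_p,x_p),\dots,(y_1,x_1),\ (u_1,v_1),\dots,(u_q,v_q).$$
Within each part, (L1) and (L2) are the conditions already known. Between the parts, (L2) requires $v_j\notin N[y_i]$. This holds because $y_i\in W\cap A$ and $v_j\in W\cap B$. We have a ladder of length $p+q=|W|$. ∎

The enhanced zero forcing number satisfies $Z_+\le\hat Z\le Z$ for every graph [3], so it has the same value.

## 4. Minimum rank

Fix a field. Let $\mathcal S(G)$ be the set of symmetric matrices whose off-diagonal entries are nonzero exactly at the edges of $G$. Let $\operatorname{mr}(G)$ be the least rank in $\mathcal S(G)$, and put $M(G)=m+n-\operatorname{mr}(G)$. Over $\mathbb R$, restricting to positive semidefinite matrices defines $\operatorname{mr}_+(G)$ and $M_+(G)$. Let $\operatorname{mr}(Y)$ be the least rank of a matrix with zero–nonzero pattern $Y$.

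**Theorem 4.** *Over every field,*
$$\operatorname{mr}(G)\ge \operatorname{mr}(Y)+\varepsilon_A+\varepsilon_B .$$
*Equality holds over every infinite field. Over $\mathbb R$, both sides also equal $\operatorname{mr}_+(G)$.*

The saturated case is due to Barioli et al. [4, Theorem 3.1]. We include the genericity argument behind it to keep the proof self-contained.

*Proof. Lower bound.* Let $X\in\mathcal S(G)$. Its submatrix $X[A,B]$ has rank at least $\operatorname{mr}(Y)$. If $\varepsilon_A=1$, row $a$ of this submatrix is zero while $X_{aa'}\ne0$, so adjoining column $a'$ raises the rank by one. If $\varepsilon_B=1$, column $b$ of the resulting submatrix is zero while $X_{b'b}\neq0$, so adjoining row $b'$ raises the rank by one.

*Upper bound.* Let the field be infinite, and let $C$ have pattern $Y$ and rank $r=\operatorname{mr}(Y)$. If $r=0$, put $X_0=0$. Otherwise write $C=P^TQ$, where $P$ and $Q$ have $r$ rows. For an invertible symmetric $r\times r$ matrix $S$, put
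$$
X_0=\begin{pmatrix}SP&Q\end{pmatrix}^{T}S^{-1}\begin{pmatrix}SP&Q\end{pmatrix}
=\begin{pmatrix}P^TSP&C\\ C^T&Q^TS^{-1}Q\end{pmatrix}.
$$
This symmetric matrix has rank at most $r$.

We choose $S$ as follows. For nonzero vectors $x,y$, the polynomial $x^TSy$ in the entries of a symmetric matrix $S$ is nonzero: evaluate it at $S=zz^T$, where $z^Tx\ne0$ and $z^Ty\ne0$. Since the field is infinite, some invertible symmetric $T$ has $x^TTy\neq0$. Evaluating at $S=T^{-1}$ shows that $x^T\operatorname{adj}(S)y$ is also a nonzero polynomial.

Finitely many nonzero polynomials over an infinite field can be made nonzero simultaneously. Hence there is an invertible symmetric $S$ such that $p^TSp'\ne0$ and $q^TS^{-1}q'\ne0$ for all nonzero columns $p,p'$ of $P$ and $q,q'$ of $Q$. Over $\mathbb R$ we may take $S$ positive definite, since these matrices form a nonempty open set of symmetric matrices.

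A vertex with a neighbour in the other clique has a nonzero column in $P$ or $Q$. So if $\varepsilon_A=0$, all off-diagonal entries of $X_0[A,A]$ are nonzero, and likewise for $B$. Let $\mathbf 1_A,\mathbf 1_B$ be the indicator vectors of the cliques, and put
$$X=X_0+s\left(\varepsilon_A\mathbf 1_A\mathbf 1_A^T+\varepsilon_B\mathbf 1_B\mathbf 1_B^T\right),$$
where $-s$ is not an entry of $X_0$. Then $X\in\mathcal S(G)$ and $\operatorname{rank}X\le r+\varepsilon_A+\varepsilon_B$. Over $\mathbb R$, choosing $s>0$ makes $X$ positive semidefinite. ∎

The correction terms in Theorems 2 and 4 agree. Subtracting, and using Theorem 3, gives the following.

**Corollary 5.** *Over every field,*
$$Z(G)-M(G)\ \ge\ \operatorname{mr}(Y)-\operatorname{tri}(Y)\ \ge\ 0.$$
*The first inequality is an equality over every infinite field. Over $\mathbb R$, both differences also equal $Z_+(G)-M_+(G)$.*

The second inequality holds because a matrix whose pattern is a triangle is nonsingular. In particular, $M(G)=Z(G)$ implies $\operatorname{mr}(Y)=\operatorname{tri}(Y)$, and the converse holds over infinite fields. Thus [9, Theorems 5.11 and 5.18] hold without saturation.

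**Corollary 6.** *Suppose $Y\ne0$. Let $A$ and $B$ contain $k_1$ and $k_2$ unsaturated vertices, and let $H$ be obtained by deleting them. Over every infinite field,*
$$M(G)-M(H)=Z(G)-Z(H)=\max(k_1-1,0)+\max(k_2-1,0).$$

*Proof.* The graph $H$ is saturated. Its pattern is $Y$ with the zero rows and columns deleted, which changes neither $\operatorname{mr}$ nor $\operatorname{tri}$. By Theorems 2 and 4, both differences equal $k_1+k_2-\varepsilon_A-\varepsilon_B$. Since $Y\neq0$, we have $\varepsilon_A=\min(k_1,1)$ and $\varepsilon_B=\min(k_2,1)$. ∎

This answers [9, Question 6.16] affirmatively whenever $H$ is nonempty. If $Y=0$, then $H$ is empty. With the convention $M(H)=0$, Theorem 4 shows that the formula for $M$ then holds exactly when $m,n\ge2$.
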